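# A short proof of homological mirror symmetry for affine log Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varolgüneş proved that every affine log Calabi–Yau surface has an explicit mirror. He identified its Liouville manifold with one treated by Hacking and Keating, using almost toric surgery and the symplectic Torelli theorem. We replace this identification by two direct computations of Liouville flows. If the boundary is nodal, we interpolate linearly between the Kähler form and the imaginary part of the holomorphic volume form. If the boundary is smooth, we list the critical points of a Kähler potential near a toric degeneration.

## 1. Statement and background

An *affine log Calabi–Yau surface* is an affine surface $U=Y\setminus D$, where $Y$ is a smooth complex projective surface and $D$ is a reduced normal crossing anticanonical divisor. It determines a Liouville manifold $\widehat U$, graded by the holomorphic volume form with simple poles along $D$.

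A *ray diagram* $\mathcal R$ is a finite set of primitive vectors $v_i\in\mathbb Z^2$ with multiplicities $m_i\ge0$. We assign one to $U$ as follows.

* **Case 1: $D$ has a node.** By [GHK, Proposition 1.3], after blowing up nodes of $D$ there is a *toric model*. That is, $Y$ is obtained from a smooth projective toric surface by $m_i$ blow-ups at interior points of the boundary divisor with ray $v_i$, and $D$ is the strict transform of the toric boundary. Take $\mathcal R=\{(v_i,m_i)\}$ for any toric model.
* **Case 2(1): $D$ is smooth and $Y=\mathbb P^1\times\mathbb P^1$.** Take the four vectors $(\pm1,\pm1)$, each with multiplicity $1$.
* **Case 2(2): $D$ is smooth and $Y\ne\mathbb P^1\times\mathbb P^1$.** Then $Y$ is a del Pezzo surface of degree $d=D^2\in\{1,\dots,9\}$ (see §4.2). Take $(1,0)$, $(7,1)$, $(-41,-5)$, $(2d-17,-2)$, with multiplicities $9-d,1,1,1$.

Given $\mathcal R$, take a smooth complete toric surface over $\mathbb Z$ whose rays include the $v_i$. Blow up the point $-1$ of the $i$-th boundary divisor $m_i$ times, iteratively on its strict transforms. Then remove the strict transform of the toric boundary. The result is a quasi-projective $\mathbb Z$-scheme $U^\vee_{\mathcal R}$ of finite type.

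**Theorem A** (Varolgüneş [V, Theorem 1.4]). *Let $U$ be an affine log Calabi–Yau surface with ray diagram $\mathcal R$. For every field $\Bbbk$,*
$$D^\pi\mathcal W(\widehat U,\Bbbk)\cong D^b\operatorname{Coh}(U^\vee_{\mathcal R,\Bbbk}).$$

### The Hacking–Keating theorem

Write $T^*T^2=\mathbb R^2_p\times(\mathbb R/2\pi\mathbb Z)^2_\theta$, with $\lambda_{\rm can}=p\cdot d\theta$. For $v$ primitive and $a\in\mathbb R/2\pi\mathbb Z$, the half-conormal
$$L(v,a)=\{p\in\mathbb R_{>0}v,\ v\cdot\theta=a\}$$
meets the boundary of $\{|p|\le1\}$ in a Legendrian circle. For each $i$, attach Weinstein 2-handles along $m_i$ such circles with $v=v_i$ and distinct values of $a$. Call the completion $M_{\mathcal R}$. These handlebodies were studied in [STW]. Different choices of the values $a$ give Legendrian isotopic links.

We grade $M_{\mathcal R}$ so that the zero section $T^2$ has Maslov class zero. This determines the grading, since $H^1(M_{\mathcal R})\to H^1(T^2)$ is injective.

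**Theorem HK** (Hacking–Keating). *For every ray diagram $\mathcal R$ and every field $\Bbbk$,*
$$D^\pi\mathcal W(M_{\mathcal R},\Bbbk)\cong D^b\operatorname{Coh}(U^\vee_{\mathcal R,\Bbbk}).$$

This is [HK1, Theorem 1.1], with the handle decomposition established in the proof of [HK1, Theorem 1.2] and recalled in [HK2, §3]. The proof is written over $\mathbb C$. Its authors have confirmed that it works unchanged over any field, as recorded in [V, §1.1]. Its Floer-theoretic inputs, [LP, Theorem B] and [GPS], hold over $\mathbb Z$. We use Theorem HK in exactly the generality in which [V] does, and do not reprove it. Nothing below involves coefficients.

Theorem A follows at once from Theorem HK and the next result. Call two graded Liouville manifolds *equivalent* if there is a grading-preserving diffeomorphism $\phi$ with $\phi^*\lambda'-\lambda$ the differential of a compactly supported function. Liouville domains are equivalent if their completions are.

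**Theorem B.** *If $U$ has ray diagram $\mathcal R$, then $\widehat U$ is equivalent to $M_{\mathcal R}$.*

### Previous work, and what is new

Theorem B, with $M_{\mathcal R}$ in its almost toric presentation, is the main contribution of [V], which contains the only general proof I know. That proof first builds a closed almost toric manifold, using a packing lemma for Symington triangles and Markov mutations. It makes $D$ symplectically orthogonal by results of Gompf and McLean. It then applies the Torelli theorem for symplectic log Calabi–Yau pairs [LMN], which rests on pseudoholomorphic curve theory, and finally compares Liouville forms near $D$.

Some special cases were known earlier. Hacking and Keating [HK1, §6.3] treated del Pezzo complements, with other diagrams, using Vianna's almost toric fibrations [Vi]. The Painlevé character varieties were treated by handle calculus in [BHOS]. The approaches to mirror symmetry in [GL] and [P] start from a handlebody or almost toric description.

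**What is new is the proof of Theorem B.** It uses no Torelli theorem, pseudoholomorphic curves, almost toric geometry, packing or orthogonalization, and no lemma of [V].

* Case 1 needs one pointwise inequality (Lemma 1) and one explicit 1-form. The idea comes from hyperkähler rotation (compare [CJL]), but no Ricci-flat metric is required.
* Case 2 is a Lagrange multiplier computation on $xy=z^\ell-t$. For smooth toric surfaces, the principle that smoothing a corner attaches a handle is in [A+]. The link with $T$-singularities is discussed in [Vi]. Our polygon in §4.2 was obtained from the Vianna triangle used in [V].

## 2. Three standard facts

**(F1) Deformations.** The members of a smooth family of graded Liouville domains are equivalent [CE, Proposition 11.8]. The same holds after attaching Weinstein handles along a smooth family of Legendrian links in their boundaries.

**(F2) The manifold $\widehat U$.** Since $U$ is affine, there is an ample divisor $A=\sum\mu_jD_j$ on $Y$, where the $D_j$ are the components of $D$ and all $\mu_j\ge1$ [Go, Theorem 2]. Put $\varphi=-\log\|s_A\|$, where $s_A$ is the canonical section of $\mathcal O(A)$ and the metric is positively curved. Put $d^c\varphi=-d\varphi\circ I$, where $I$ is the complex structure.

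Then $dd^c\varphi$ extends to a Kähler form on $Y$, and the Liouville field of $d^c\varphi$ is $\nabla\varphi$. If local coordinates $z_j$ cut out the branches of $D$, then
$$\varphi=-\sum\mu_j\log|z_j|+(\text{a smooth function}).\tag{1}$$
So $\varphi$ has no critical points near $D$. By definition, $\widehat U$ is the completion of $(\{\varphi\le C\},d^c\varphi)$ for large $C$. Up to equivalence, it is independent of the choices and constant in smooth connected families of triples $(Y,D,A)$ [S, §4b].

**(F3) Recognizing handles.** Let $W_0\subset\operatorname{int}W$ be four-dimensional Liouville domains for the same form, with Liouville field $Z$. Consider the points of $W\setminus\operatorname{int}W_0$ whose forward orbits stay in $W$. Suppose they form finitely many disjoint discs with boundary on $\partial W_0$. Suppose each is the stable disc of a zero near which $Z$ is the gradient of a Morse function with a critical point of index 2. Then $W$ is equivalent to $W_0$ with Weinstein handles attached along the boundaries of these discs.

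Indeed, a suitable thin neighbourhood of $W_0$ and the discs is such a handle attachment ([W], [CE, Chapters 11–12]). The rest of $W$ contains no complete orbit, so it is a collar.

## 3. Nodal boundary

### 3.1. Rotating the symplectic form

**Lemma 1.** *Let $U$ be a complex surface with a holomorphic volume form $\Omega$ and an exhausting strictly plurisubharmonic function $\varphi$. Let $g$ be the Kähler metric of $dd^c\varphi$. Suppose that $\operatorname{Im}\Omega=d\lambda$ and that the Liouville field $Z$ of $\lambda$ satisfies*
$$|Z|_g^2<4\,Z\varphi\tag{2}$$
*along $\{\varphi=C\}$. Then each form $\lambda_t=(1-t)\,d^c\varphi+t\lambda$, $0\le t\le1$, makes $\{\varphi\le C\}$ a Liouville domain. Along this family, $\Omega$ deforms through complex volume forms with real part $\operatorname{Re}\Omega$.*

*Proof.* At each point there is a unitary coframe in which $\Omega=\kappa\,dz_1\wedge dz_2$ with $\kappa>0$. Hence there are orthogonal almost complex structures $J,K$ with $IJ=K=-JI$ such that
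$$dd^c\varphi=\omega_I,\qquad\Omega=\kappa(\omega_J+i\omega_K),$$
where $\omega_I=g(I\cdot,\cdot)$, and likewise for $J$ and $K$.

Put $a=1-t$, $b=t\kappa$ and $G=\nabla\varphi$. Then
$$d\lambda_t=g\big((aI+bK)\cdot,\cdot\big),\qquad\lambda_t=g(aIG+bKZ,\cdot).$$
Since $(aI+bK)^2=-(a^2+b^2)$, the form $d\lambda_t$ is symplectic. Its Liouville field $Z_t$ satisfies
$$(a^2+b^2)Z_t=-(aI+bK)(aIG+bKZ)=a^2G+b^2Z+ab\,J(Z-G).$$
Taking the inner product with $G$ gives
$$
\begin{aligned}
(a^2+b^2)\,Z_t\varphi&=a^2|G|^2+ab\,g(G,JZ)+b^2Z\varphi\\
&\ge\big(a|G|-\tfrac12b|Z|\big)^2+b^2\big(Z\varphi-\tfrac14|Z|^2\big).
\end{aligned}
$$
This is positive on $\{\varphi=C\}$ by (2), which also forces $G\ne0$ there.

Finally, let $(a',b')=(a,b)/\sqrt{a^2+b^2}$. The triple $(a'I+b'K,\ J,\ a'K-b'I)$ again satisfies the quaternion relations. So $\kappa\big(\omega_J+i(a'\omega_K-b'\omega_I)\big)$ is a complex volume form for $a'I+b'K$, which is compatible with $d\lambda_t$. ∎

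### 3.2. Proof of Theorem B in Case 1

Let $Y\to X$ be the toric model, and let $\mathbb T=(\mathbb C^*)^2$ be the open torus of $X$.

**Step 1: move the centres to the unit circles.** The blow-up centres are distinct points of $X$, since a repeated blow-up would leave a complete curve in the affine surface $U$. Let them vary, remaining distinct, in the interiors $\mathbb C^*$ of their divisors. If there are $n$ centres, the configurations for which $\sum\mu_jD_j$ is ample form a nonempty Zariski open subset of $(\mathbb C^*)^n$. This subset is connected and meets the Zariski dense set $(S^1)^n$.

By (F2), we may therefore assume that every centre lies on the unit circle of its divisor. Fix $\varphi$ as in (F2).

**Step 2: a primitive of $\operatorname{Im}\Omega$.** Write the coordinates on $\mathbb T$ as $x=e^{-(r+i\alpha)}$ and $y=e^{-(s+i\beta)}$. The volume form $\Omega=d\log x\wedge d\log y$ of $U$ has
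$$\operatorname{Im}\Omega=dr\wedge d\beta-ds\wedge d\alpha=d(r\,d\beta-s\,d\alpha).$$
Setting $p=(r,s)$ and $\theta=(\beta,-\alpha)$ identifies $(\mathbb T,\ r\,d\beta-s\,d\alpha)$ with $(T^*T^2,\lambda_{\rm can})$. The $p$-plane is the plane of the fan, and $\lambda_{\rm can}$ is invariant under monomial coordinate changes in $SL_2(\mathbb Z)$.

Consider a centre $q$ on the divisor with ray $v$. Choose monomial coordinates in which $v=(1,0)$, so that the divisor is $\{x=0\}$. By Step 1, $s=0$ at $q$. Shift $\beta$ by a constant so that the holomorphic coordinate $\zeta=s+i\beta$ vanishes at $q$. Then
$$L_q=\{r>0,\ \zeta=0\}$$
is a half-conormal $L(v,a)$. Different centres on this divisor give different values of $a$.

The blow-up at $q$ has two charts. The chart $(x,u)$, with $u=\zeta/x$, lies in $U$. In the chart $(w,\zeta)$, with $w=x/\zeta$, we have $D=\{w=0\}$. The surface $U$ is the union of $\mathbb T$ and the exceptional lines $\{x=0\}$ in the charts $(x,u)$.

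Fix a small $\delta>0$ and a smooth function $\rho(\zeta)$ supported in $|\zeta|<\delta$ such that
$$\rho=\beta\ \text{ near }0,\qquad\rho_\beta:=\partial\rho/\partial\beta\le1.$$
For example, multiply $\beta$ by a nonincreasing cutoff function of $|\zeta|$. For a large number $N$, choose a smooth function $h(r)$ with
$$h=0\ \text{ for }r\le N-1,\qquad h=r-N\ \text{ for }r\ge N+1,\qquad0\le h'\le1.$$
The *boxes* $\{r\ge N-1,\ |\zeta|\le\delta\}$ of the different centres are disjoint, and each $L_q$ meets only its own box. On $\mathbb T$, define
$$\lambda=\lambda_{\rm can}-\sum_qd\big(h(r)\rho(\zeta)\big),$$
using the coordinates of $q$ in the term for $q$.

Outside the boxes, the Liouville field is $Z=p\cdot\partial_p$. In a box it is
$$Z=(r-h\rho_\beta)\,\partial_r-h\rho_s\,\partial_\alpha+s\,\partial_s+h'\rho\,\partial_\beta,\qquad\text{so}\quad Zr\ge r-h\ge N-1.\tag{3}$$
Near $q$ this reads $Z=N\partial_r+s\partial_s+\beta\partial_\beta$. Equivalently,
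$$Zx=-Nx,\qquad Zu=(N+1)u,\qquad Zw=-(N+1)w,\qquad Z\zeta=\zeta.\tag{4}$$
Hence $Z$, and with it $\lambda=\iota_Z\operatorname{Im}\Omega$, extends smoothly to $U$.

**Step 3: inequality (2) holds near $D$.** There are three kinds of points of $D$.

* Near a point outside the discs $|\zeta|\le\delta$, including a node, use toric coordinates $z_1,z_2$. Here $Zz_j=z_j\log|z_j|$, and $Z(-\log|z_j|)=-\log|z_j|$.
* Near a point with $0<|\zeta|\le\delta$, use $(x,\zeta)$. By (3), $Zx=O(re^{-r})$, $Z\zeta=s+i\rho$, and $Z(-\log|x|)\ge r-h=N$.
* Near a point with $\zeta=0$, use $(w,\zeta)$. Here (4) applies, and $Z(-\log|w|)=N+1$.

Thus $Z$ extends continuously to $Y$, and its values along $D$ do not depend on $N$. Cover $D$ by finitely many such charts and apply (1). We obtain a constant $C_0$, independent of $N$, such that on approaching any point of $D$,
$$\limsup|Z|_g\le C_0,\qquad\liminf Z\varphi\ge N-C_0.$$
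For large $N$, inequality (2) therefore holds on a punctured neighbourhood of $D$.

**Step 4: the handles.** Outside the boxes, $Zp=p$. In a box, $p=(r,s)$ and $Zp=(Zr,s)$, with $r,Zr\ge N-1$ and $|s|\le\delta$. For large $N$ both vectors are long and point almost in the direction $v$, so $Z|p|\ge1$ there. Hence $|p|\to\infty$ along every complete forward orbit in $\mathbb T\setminus T^2$.

If such an orbit stays in a compact subset of $U$, its image in $X$ must converge to a centre $q$. Then (4) forces $u=0$, so the orbit lies in the invariant cylinder $L_q$. On the exceptional lines, too, a bounded forward orbit must have $u=0$.

So the points with bounded forward orbit are those of $T^2$ and of the open discs
$$L_q\cup\{x=u=0\}.$$
By (3) and (4), each disc is the stable manifold of the zero $x=u=0$. Near that zero, $Z$ is the Euclidean gradient of $\frac12\big((N+1)|u|^2-N|x|^2\big)$, which has index 2.

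Fix such an $N$, and let $W=\{\varphi\le C\}$ with $C$ large. By Step 3, Lemma 1 and (F1), the domains $(W,d^c\varphi)$ and $(W,\lambda)$ are equivalent. By (F3), applied with $W_0=\{|p|\le1\}$, the completion of $(W,\lambda)$ is $M_{\mathcal R}$.

It remains to check the grading. By Lemma 1, it is given by a volume form with real part $\operatorname{Re}\Omega$. On $T^2$ this real part is $-d\alpha\wedge d\beta$, which never vanishes. So the phase of $T^2$ stays in an open half-circle, and its Maslov class is zero. ∎

## 4. Smooth boundary

### 4.1. Smoothing a toric surface

Write $(a,b)^\perp=(b,-a)$. Let $\Delta=\{p:\nu_j\cdot p\ge-1\text{ for all }j\}$ be a convex polygon whose edges have primitive inward normals $\nu_j$, in counterclockwise order. Suppose there are primitive vectors $v_j$ and positive integers $m_j,n_j$ with
$$\nu_j\cdot v_j=-n_j,\qquad\nu_{j+1}-\nu_j=m_jn_j\,v_j^\perp.\tag{5}$$
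Then the vertices of $\Delta$ are the points $v_j/n_j$.

Let $X$ be the toric surface of $\Delta$, with open torus $\mathbb T$ and toric boundary $B$. The divisor $B\sim-K_X$ is ample. We call the torus fixed points *corners*, and write $\chi^v$ for the character with exponent $v$.

**Proposition 2.** *The surface $X$ deforms to a smooth del Pezzo surface $Y$ with a smooth anticanonical curve $D$ such that $\widehat{Y\setminus D}$ is equivalent to $M_{\mathcal R}$, where $\mathcal R=\{(v_j,m_j)\}$.*

*Proof.* **Step 1: the family.** Fix a corner, drop the index $j$, and put $\ell=mn$. By (5), the corresponding cone of the fan is the cone over a segment of lattice length $\ell$ at height $n$. So near the corner,
$$X=\{xy=z^\ell\}/\boldsymbol\mu_n,\qquad B=\{z=0\},\qquad z^n=\chi^{-v}.$$
Here $x,y,z$ are monomials, and $\boldsymbol\mu_n$ acts with weights $(1,-1,e)$ for some $e$ prime to $n$. This is a $T$-singularity, or a smooth point if $\ell=1$.

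A projective surface with $T$-singularities and ample anticanonical class has no local-to-global obstructions to deformations [HP, §3]. So $X$ is the central fibre of a $\mathbb Q$-Gorenstein family $f:\mathcal Y\to\{|t|<t_0\}$ which near each corner is
$$f=z^\ell-xy:\ \mathbb C^3/\boldsymbol\mu_n\longrightarrow\mathbb C.$$
At a smooth corner this imposes no condition.

The anticanonical sheaf of such a family is flat and commutes with base change [HP, §2]. Also $H^1(X,-K_X)=0$, by Kawamata–Viehweg vanishing. Hence sections of $-K_X$ extend to $\mathcal Y$. Let $S$ extend the section cutting out $B$.

We claim that $S$ and the local coordinates can be chosen, without changing either on $X$, so that near each corner
$$f=z^\ell-xy,\qquad S=z\cdot(\text{a local generator}).\tag{6}$$

Initially $S$ is a generator times $z'=z+fg$, where $g$ has the same weight as $z$. If $n>1$, this forces $g(0)=0$. If $n=1$, the vertex $v$ is a lattice point, so it gives a section of $-K_X$ that is nonzero at this corner and zero at the others. Extend that section, multiply it by $f$, and add a suitable constant multiple to $S$. In this way we get $g(0)=0$ at every corner.

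Now $z^{\ell-1}g$ lies in the ideal $(x,y,z^\ell)=(x,y,f)$. Therefore
$$z'^\ell\equiv z^\ell+f\,(yg_1+xg_2)\pmod{f^2},$$
where, after averaging, $g_1$ and $g_2$ have the weights of $x$ and $y$. It follows that
$$z'^\ell-(x+fg_1)(y+fg_2)=fu$$
for an invariant function $u\equiv1\pmod f$. The coordinates $(x+fg_1)/u$, $y+fg_2$, $z'/u^{1/\ell}$ satisfy (6).

For small real $t>0$, both $Y_t=f^{-1}(t)$ and $D_t=Y_t\cap\{S=0\}$ are smooth. This follows from (6) near the corners, and from the case $t=0$ elsewhere.

**Step 2: the potential.** For sufficiently divisible $r$, the function
$$\frac1{2r}\log\sum_{w\in r\Delta\cap\mathbb Z^2}|\chi^w|^2$$
equals $-\log\|S\|$ for a $T^2$-invariant metric on $-K_X$, positively curved away from the corners. Near a corner it has the form $-\log|z|+\psi$, where $\psi$ is continuous, zero at the corner and positive elsewhere.

Near each corner, replace $\psi$ by a regularized maximum of $\psi$ and $c(1+|x|^2+|y|^2+|z|^2)$, with $c>0$ small. This preserves invariance and positivity. On a small ball around the corner, $\varphi=-\log\|S\|$ is now
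$$\varphi=-\log|z|+c\,(1+|x|^2+|y|^2+|z|^2).\tag{7}$$
Extend the metric to $\mathcal Y$, by formula (7) on such balls and smoothly elsewhere. For small $t>0$ it is positively curved on $Y_t$. So $Y_t$ is del Pezzo, and $\varphi$ defines the Liouville structure of $Y_t\setminus D_t$ as in (F2).

Write the points of $\mathbb T\subset X$ as $e^{\xi+i\theta}$, with $\xi\in\mathbb R^2$. There $\varphi$ is a proper strictly convex function of $\xi$, and
$$d^c\varphi=p\cdot d\theta,\qquad p=\partial\varphi/\partial\xi.$$
This embeds $(\mathbb T,d^c\varphi)$ in $T^*T^2$. The only critical points of $\varphi|_{\mathbb T}$ are its minima, which form the zero section.

Fix $C_1>\min\varphi|_{\mathbb T}$, and shrink the balls so that $\varphi>C_1$ on them. For small $t\ge0$, the sets $W_t=Y_t\cap\{\varphi\le C_1\}$ form a smooth family of Liouville domains, graded by the volume forms $1/S$. The domain $W_0$ is a fibrewise star-shaped neighbourhood of the zero section. On it, $1/S$ is a torus-invariant volume form, so the zero section has Maslov class zero.

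**Step 3: the critical points outside $W_t$.** For small $t>0$, all critical points of $\varphi|_{Y_t}$ outside $W_t$ lie in the balls. Indeed, there are none elsewhere when $t=0$. This persists by compactness away from $B$, and by (1) near $B$.

In a ball, the Lagrange condition $\partial\varphi=\Lambda\,df$ reads
$$c\bar x=-\Lambda y,\qquad c\bar y=-\Lambda x,\qquad c\bar z-\frac1{2z}=\Lambda\ell z^{\ell-1}.$$
If $(x,y)\ne(0,0)$, the first two equations give $|\Lambda|=c$. The third is then impossible, provided the ball is small. So the critical points are
$$(0,0,\eta t^{1/\ell}),\qquad\eta^\ell=1.$$
The group $\boldsymbol\mu_n$ permutes them freely, so they give $m$ points of $Y_t$, indexed by $\eta^n$.

Near each of them, $(x,y)$ are coordinates and $z^\ell=t+xy$. The quadratic part of $\varphi$ is
$$c(|x|^2+|y|^2)-\frac{1-2ct^{2/\ell}}{\ell t}\operatorname{Re}(xy).$$
For small $t$ it is negative definite on $\{y=\bar x\}$ and positive definite on $\{y=-\bar x\}$. So each critical point is nondegenerate of index 2.

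**Step 4: the attaching circles.** The antiholomorphic involution $(x,y,z)\mapsto(\bar y,\bar x,\eta^2\bar z)$ preserves $\varphi$ and the fibre $\{f=t\}$. It is therefore an isometry of the fibre, and $\nabla\varphi$ is tangent to its fixed locus. For a small fixed $\epsilon>0$, this locus contains the disc
$$P_{t,\eta}=\big\{\big(x,\ \bar x,\ \eta\,(t+|x|^2)^{1/\ell}\big):|x|\le\epsilon\big\}.$$
On this disc $\varphi$ depends only on $|x|$. By tangency and Step 3, its only critical point is a maximum at the centre. Hence $P_{t,\eta}$ is a neighbourhood of the critical point in its stable manifold.

The boundary circle $\gamma_{t,\eta}$ of this disc depends smoothly on $t$, *including at $t=0$*. The circle $\gamma_{0,\eta}\subset\mathbb T$ is an orbit of the circle subgroup of $T^2$ that fixes $\chi^v=z^{-n}$. On it, $v\cdot\theta=a$, where $e^{ia}=\eta^{-n}$. To find $p$, differentiate (7), using $\log|z|=-v\cdot\xi/n$ and $|xy|=|z|^\ell$. At $|x|=|y|=\epsilon$ this gives
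$$p=\big(1-2c(\ell\epsilon^2+\epsilon^{4/\ell})\big)\,\frac vn\in\mathbb R_{>0}v.$$
Thus $\gamma_{0,\eta}\subset L(v,a)$, and the $m$ critical points give $m$ distinct values of $a$.

At $t=0$, the backward Liouville flow carries $\gamma_{0,\eta}$ to $L(v,a)\cap\partial W_0$, in finite time and within a compact subset of $\mathbb T$. For small $t\ge0$ it therefore carries the circles $\gamma_{t,\eta}$, taken over all corners, to a smooth family of Legendrian links $\Gamma_t\subset\partial W_t$.

By (F3), for $t>0$ the manifold $\widehat{Y_t\setminus D_t}$ is obtained from $W_t$ by attaching handles along $\Gamma_t$ and completing. The same operation at $t=0$ gives $M_{\mathcal R}$. Now (F1) gives the equivalence, and the gradings agree by Step 2. ∎

### 4.2. Proof of Theorem B in Case 2

By (F2), $D$ is the support of an ample divisor, so it is connected. Being smooth, it is irreducible. Hence $-K_Y\sim D$ is ample. So $Y$ is either $\mathbb P^1\times\mathbb P^1$ or the blow-up of $\mathbb P^2$ in $9-d$ points in general position.

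For each of these ten types, the pairs $(Y,D)$ form a connected family. It is parametrized by a Zariski open subset of $|\mathcal O(2,2)|$, or of a $\mathbb P^d$-bundle over the space of point configurations. By (F2), it suffices to treat one pair of each type.

**Case 2(1).** Apply Proposition 2 to $\Delta=[-1,1]^2$. Here $v_j=(\pm1,\pm1)$ and $m_j=n_j=1$. The surface $X=\mathbb P^1\times\mathbb P^1$ is rigid, so $Y\cong X$.

**Case 2(2).** Put $k=9-d$, so that $1-2k=2d-17$. Each row of the following table satisfies (5). Omit the second row if $k=0$.

| $\nu_j$ | $\nu_{j+1}$ | $v_j$ | $n_j$ | $m_j$ |
|---|---|---|---|---|
| $(0,1)$ | $(-4,4k-1)$ | $(1-2k,-2)$ | $2$ | $1$ |
| $(-4,4k-1)$ | $(-4,-1)$ | $(1,0)$ | $4$ | $k$ |
| $(-4,-1)$ | $(25,-204)$ | $(7,1)$ | $29$ | $1$ |
| $(25,-204)$ | $(0,1)$ | $(-41,-5)$ | $5$ | $1$ |

The determinants of consecutive vectors $v_j$ in the full table are $2$, $1$, $6$ and $87-10k$. These are positive for $k\le8$, so the points $v_j/n_j$ go once around the origin. The polygon they form has its sides on the lines $\nu_j\cdot p=-1$. It is convex because $\det(\nu_j,\nu_{j+1})=m_jn_j^2>0$.

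Proposition 2 gives a del Pezzo pair $(Y,D)$ with $\widehat{Y\setminus D}$ equivalent to $M_{\mathcal R}$, where $\mathcal R$ is exactly the diagram of Case 2(2). It remains to identify the type of $Y$.

Since $D$ is an elliptic curve, $Y$ has the same Euler characteristic as $M_{\mathcal R}$, namely $k+3$. Noether's formula gives $K_Y^2=12-(k+3)=d$. This determines the type unless $d=8$.

If $d=8$, then $M_{\mathcal R}$ is simply connected, because $(1,0)$ and $(7,1)$ form a basis of $\mathbb Z^2$. The complement of a smooth $(2,2)$-curve in $\mathbb P^1\times\mathbb P^1$ has a connected double cover. So $Y\ne\mathbb P^1\times\mathbb P^1$, as required.

This proves Theorem B, and hence Theorem A. ∎
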